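# EXACT ASYMPTOTICS OF THE HEAT KERNEL IN SEMIALGEBRAIC DOMAINS

Claude

*Autonomous unpublished manuscript*

*Abstract.* In a semialgebraic domain of $\mathbf R^d$, either the Dirichlet heat kernel decays faster than all powers of time, or it is equivalent to a constant times $t^{-d/2-\alpha}(\log t)^{-2\kappa}\sum_i u_i(x)u_i(y)$, where the $u_i$ are positive harmonic functions. Thus Davies' ratio limit conjecture holds for all semialgebraic domains with polynomial decay, whatever their dimension and singularities. We give formulas for both exponents, and obtain the asymptotics of the survival probability and of the Green function.

*Keywords:* killed Brownian motion, ratio limits, semialgebraic sets, logarithmic corrections.

*AMS classification:* 60J65, 35K08, 31B05, 14P10

## I. Introduction and main results.

Let $\Omega\subset\mathbf R^d$, $d\ge2$, be a connected open set with nonempty complement $K$. Let $X_t$ be Brownian motion, $T$ its exit time from $\Omega$, and $p_t(x,y)$ the Dirichlet heat kernel. Davies [D.] conjectured that the ratios $p_t(x,y)/p_t(x_0,x_0)$ of a heat kernel converge as $t\to\infty$. There are counterexamples on graphs [Ko.] and on manifolds [L.], so one looks for natural classes where the limit exists and can be identified.

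For domains with polynomial decay, exact asymptotics have been obtained one family at a time. They are known for cones [B.S.], planar exterior domains [C.M.SM.1], Benedicks domains with two extremal harmonic functions [C.M.SM.2], Lipschitz cones attached to a bounded core [C.D.M.PW.SM.], and simply connected planar domains of positive Hayman index [H.]. The third and fourth of these works are the closest to ours. They found limits of the form $\sum u_i(x)u_i(y)$.

Here we treat domains defined by arbitrary polynomial inequalities. The boundary may have cusps and slits, the parts of the domain may communicate through unbounded holes, and the complement may have unbounded thin pieces. These thin pieces turn out to change the rate of decay.

Call a set or a map *tame* if it is definable in a fixed polynomially bounded o-minimal structure [D.M.]. Semialgebraic sets and globally subanalytic sets are the main examples. We assume that $\Omega$ is tame. The sets $K_\epsilon=\epsilon K$ then converge, as $\epsilon\to0$, to a closed tame cone $K_0$. Let $F$ be the closed cone of points where $K_0$ has local dimension at least $d-1$, and let $W=K_0\setminus F$. We call $F$ the *walls* and $W$ the *wires*. The finitely many components $\Gamma_i$ of $\mathbf R^d\setminus F$ are the *chambers*. There is a chamber if and only if $\Omega$ contains a translate of a nonempty open cone.

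Let $g_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/2t}$ and $d\gamma=g_1dy$. The first Dirichlet eigenfunction of $\Gamma_i\cap S^{d-1}$ extends to a positive harmonic function $\phi_i$ on $\Gamma_i$, homogeneous of degree $\alpha_i\ge0$. We set $\phi_i=0$ outside $\Gamma_i$ and normalize by $\int\phi_i^2d\gamma=1$. Note that $\phi_i(y)\le C|y|^{\alpha_i}$.

Let $\mathcal H$ be the $(d-2)$-dimensional Hausdorff measure. At a smooth point $z$ of $W$, let $D_z$ be a small closed disc centered at $z$ in the normal plane, and set

$$\theta(z)=\lim_{\epsilon\to0}\frac{\log\epsilon}{\log\operatorname{cap}(K_\epsilon\cap D_z)} .$$

Here cap is the logarithmic capacity, and the ratio is zero when the capacity is. We show in the appendix that $\theta$ exists $\mathcal H$-almost everywhere and takes finitely many values. It is invariant under dilations. Define

$$\kappa_i=2\pi\int_W\theta\,\phi_i^2\,g_1\,d\mathcal H , \tag{1}$$

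$$\alpha=\min_i\alpha_i,\qquad \mathcal M=\{i:\alpha_i=\alpha\},\qquad \kappa=\min_{i\in\mathcal M}\kappa_i,\qquad \mathcal I=\{i\in\mathcal M:\kappa_i=\kappa\}.$$

Finally, $\mathcal P_\Omega$ denotes the cone of nonnegative harmonic functions in $\Omega$ which vanish at the regular boundary points and are bounded by $C(2+|x|)^\alpha\log^C(3+|x|)$ for some $C$.

**Theorem 1.** *Let $\Omega$ be a tame domain with at least one chamber. For $i\in\mathcal M$ the limit*

$$u_i(x)=\lim_{t\to\infty}(\log\sqrt t)^{\kappa_i}\,\mathbf E_x\big(\phi_i(X_t);T>t\big) \tag{2}$$

*exists and is positive. These functions are linearly independent and generate the cone $\mathcal P_\Omega$. For all $x,y\in\Omega$,*

$$\lim_{t\to\infty}t^{d/2+\alpha}(\log\sqrt t)^{2\kappa}\,p_t(x,y)=\frac1{(2\pi)^{d/2}}\sum_{i\in\mathcal I}u_i(x)u_i(y).$$

*In particular, Davies' conjecture holds in $\Omega$.*

The survival probability is governed by the same two exponents.

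**Theorem 2.** *Let $\Omega$ be a tame domain and $x,y\in\Omega$. If there is no chamber, then $\mathbf P_x(T>t)$ and $p_t(x,y)$ are $O(e^{-t^c})$ for some $c>0$. Otherwise*

$$\lim_{t\to\infty}t^{\alpha/2}(\log\sqrt t)^{\kappa}\,\mathbf P_x(T>t)=v(x):=\sum_{i\in\mathcal I}u_i(x)\int\phi_i\,d\gamma .$$

*In this case, given $T>t$, the law of $X_t/\sqrt t$ converges in total variation to $v(x)^{-1}\sum_{i\in\mathcal I}u_i(x)\phi_i\,d\gamma$. The conditioned process converges on each bounded time interval to the Doob transform by $v$.*

**Corollary 3.** *Assume that there is a chamber and that $d+\alpha>2$. Let $G_\Omega=\int_0^\infty p_t\,dt$. For $x\in\Omega$ and any unit vector $\omega\notin K_0$,*

$$\lim_{R\to\infty}R^{d-2+\alpha}(\log R)^\kappa\, G_\Omega(x,R\omega)=\Big(\int_0^\infty r^{-\alpha}g_r(\omega)\,dr\Big)\sum_{i\in\mathcal I}u_i(x)\phi_i(\omega).$$

By the Kelvin transform, the corollary applies at every boundary point of positive density of a bounded subanalytic domain (isolated boundary points in the plane excepted). In the dominant chambers, the Green function at distance $r$ from that point is equivalent to a multiple of $r^\alpha|\log r|^{-\kappa}$. For the plane, finer expansions are known [Ka.].

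Here are some examples. When $F$ is empty, $\alpha=0$ and (1) is the density of the cone $W$, counted with multiplicity $\theta$.

- Let $K=\{x_3\ge1,\ x_1^2+x_2^2\le x_3^{2a}\}\subset\mathbf R^3$ with $a<1$ rational. Then $\theta=1/(1-a)$ and $\kappa=1/(2-2a)$. For the paraboloid this is the rate $1/\log t$ found in [K.R.].
- Let $\Omega$ be the set of configurations of $N$ disjoint unit discs in the plane. Then $W$ is a union of $N(N-1)/2$ subspaces, $\theta=1$, and $\kappa=N(N-1)/2$. The corresponding non-collision asymptotic for lattice walks is due to [C.M.P.].
- Let $\Omega$ be the set of real symmetric $N\times N$ matrices whose eigenvalues are more than $1$ apart. By [B.K.L.], for the Frobenius norm $K$ is a tube around a cone of codimension two and density $N(N-1)/2$. So Dyson's Brownian motion with $\beta=1$ keeps all its gaps above $1$ with probability equivalent to a multiple of $(\log t)^{-N(N-1)/2}$.
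- For a tame Benedicks domain with $F=\{x_d=0\}$ we recover the formula of [C.M.SM.2], our $u_i$ being $\sqrt2$ times theirs. For the other tame Benedicks domains we obtain the rate, which that paper does not determine.
- In $\mathbf R^3$, let $K$ be a plane with a circular hole, together with a solid half cylinder perpendicular to the plane and at positive distance from it. Both chambers have $\alpha_i=1$, but their exponents $\kappa_i$ are $1$ and $0$. Thus $\mathcal P_\Omega$ has dimension two while the ratio limit has rank one.

We do not settle Davies' conjecture for tame domains without a chamber.

The proof uses the classical passage to the Ornstein–Uhlenbeck process by self-similar variables, followed by a discrete form of the asymptotic integration of Hartman and Wintner [H.W.]. Formula (1) is akin to the eigenvalue shift caused by removing a thin tube from a manifold [C.F.]. The main work is to obtain this shift, with a summable error, for an arbitrary tame set.

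Theorem 1 is proved in section II, and Theorem 2 and Corollary 3 in section III. The appendix contains the proofs of two geometric lemmas.

## II. Asymptotics of the heat kernel.

Throughout, $n$ is a large integer and

$$\epsilon=e^{-n},\qquad \ell=\log n,\qquad \eta=e^{-\ell^2}.$$

A quantity is *negligible* if it is $O(n^{-q})$ for every $q$, and an event is negligible if its probability is. Every positive power of $\eta$ is negligible, and is eventually larger than every positive power of $\epsilon$. We write $\tilde O$ for a bound valid up to a power of $\ell$, and $S^\delta$ for the closed $\delta$-neighborhood of $S$. A set of negative dimension is empty.

Let $Y$ be a Brownian motion started at $0$, and $\tau_S=\inf\{t\ge1:Y_t\in S\}$. Let $\sigma\in[1,2]$ and $b=e^{2\sigma}$. All estimates are uniform in $\sigma$. For a fixed tame set $S$ and a fixed $a>0$, the following events are negligible:

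$$\Big\{\max_{t\le e^5}|Y_t|>\ell\Big\};\qquad \{Y_1\text{ or }Y_b\in S^{\eta^a}\}\ \text{ if }\dim S\le d-1;\qquad \{\tau_{S^{\eta^a}}\le e^5\}\ \text{ if }\dim S\le d-3. \tag{3}$$

This follows from the covering bound (T3) of the appendix. For the last event, use also that when $d\ge3$ a ball of radius $\delta$ is hit after time $1$ with probability $O(\delta^{d-2})$.

The geometry enters through two lemmas. The first says that a path which approaches the walls is killed.

**Lemma A.** *The event $\{\tau_{F^\eta}\le b<\max(\tau_F,\tau_{K_\epsilon})\}$ is negligible.*

The second provides an approximate equilibrium measure near the wires. Write $\mathcal G_s\mu(x)=\int_0^s\int g_r(x-y)\mu(dy)\,dr$.

**Lemma B.** *There are constants $c,N>0$ and a closed tame set $Z$ of dimension at most $d-3$ with the following property. Put $\xi=\eta^N$ and $O=\{x:|x|\le\ell,\ \operatorname{dist}(x,Z)\ge3\eta\}$. For large $n$ there are a compact set $L\subset K_\epsilon\cap B(0,4\ell)$ and a measure $\mu$ on $L$, charging no polar set, such that:*

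*(a) $\operatorname{dist}(L,F)\ge\xi$ and $K_\epsilon\cap O\subset L\cup F^\eta$.*

*(b) $\mu(B(x,r))\le Cr^{d-2}/n$ for all $x$ and $r$. A map moving points by at most $\epsilon^c$ sends $\mu$ to $(\pi/n)\,\theta\,\mathcal H|_{W_n}$, where $W_n\subset W$ and $\mathcal H(W\cap B(0,\ell)\setminus W_n)$ is negligible.*

*(c) For $\xi^6\le s\le1$ and outside a polar set, $\mathcal G_s\mu\le1+\tilde O(1/n)$ on $L$, and $\mathcal G_s\mu=1+\tilde O(1/n)$ on $L\cap O$.*

Norms and scalar products are those of $L^2(\gamma)$. To an event $A$ we associate the operator $T_A$ given by

$$\langle h,T_Af\rangle=\mathbf E\big(f(Y_1)\,h(Y_b/\sqrt b);A\big).$$

The two Gaussian vectors have correlation $e^{-\sigma}<1/2$. Nelson's hypercontractive inequality [N.], applied to $|f|^{4/3}$ and $|h|^{4/3}$ with exponents $3/2$, bounds the $L^{4/3}$ norm of $f(Y_1)h(Y_b/\sqrt b)$ by $\|f\|\,\|h\|$. By Hölder's inequality,

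$$\|T_A\|\le\mathbf P(A)^{1/4}. \tag{4}$$

Let $U_n$, $U$ and $V_n$ be the operators associated with $\{\tau_{K_\epsilon}>b\}$, with $\{\tau_F>b\}$, and with the intersection of these two events. Then $U$ is the semigroup of $\Delta-y\cdot\nabla$ at time $\sigma$, with Dirichlet condition on $F$. It is compact and self-adjoint. On $L^2(\Gamma_i,\gamma)$ its largest eigenvalue is $e^{-\alpha_i\sigma}$, which is simple, with eigenfunction $\phi_i$. The operator $V_n$ also preserves each $L^2(\Gamma_i,\gamma)$, and $|V_nf|\le U|f|$.

**Lemma 4.** *The norm $\|U_n-V_n\|$ is negligible, and $\|U-V_n\|=\tilde O(n^{-1/4})$. For each chamber,*

$$\|(U-V_n)^*\phi_i\|=\tilde O(1/n),\qquad \langle\phi_i,(U-V_n)\phi_i\rangle=e^{-\alpha_i\sigma}\frac{\sigma\kappa_i}{n}+\tilde O(1/n^2).$$

**Proof.** The first assertion follows from Lemma A and (4). Put $\tau=\tau_L$. The operator $U-V_n$ is associated with $\{\tau_{K_\epsilon}\le b<\tau_F\}$. By (3), Lemma A and Lemma B(a), this event differs from $\{\tau\le b<\tau_F\}$ by a negligible one.

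Lemma B(b) gives

$$\int g_r(x-y)\mu(dy)\le\frac C{nr}\,e^{-\operatorname{dist}(x,L)^2/4r}. \tag{5}$$

By the strong Markov property, Lemma B(c) and (5), for $y\notin W^{2\eta}$,

$$\mathbf P(\tau\le e^5,\ Y_\tau\in O\mid Y_1=y)\le2\,\mathcal G_{e^6}\mu(y)=\tilde O(1/n).$$

With (3), this gives

$$\big\|\mathbf P(\tau\le e^5\mid Y_1=\cdot\,)\big\|=\tilde O(1/n). \tag{6}$$

The second assertion follows from (4) and (6). The third follows from (6), since $\phi_i\le C\ell^{\alpha_i}$ on $B(0,\ell)$ and the paths leaving this ball make a negligible contribution.

For the last assertion, write $\phi=\phi_i$ and let $q_t$ be the heat kernel of $\Gamma_i$. The eigenvalue equation for $\phi$, valid for all $\sigma>0$, gives

$$\int q_s(x,y)\phi(y)\,dy=\phi(x),\qquad \int\phi(x)g_1(x)q_{r-1}(x,y)\,dx=r^{-\alpha_i}\phi(y)g_r(y).$$

By the first identity, $e^{\alpha_i\sigma}\langle\phi,(U-V_n)\phi\rangle$ differs by a negligible amount from

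$$J=\mathbf E\big(\phi(Y_1)\phi(Y_\tau);\ \tau\le b,\ \tau<\tau_F\big).$$

By the second identity and Hunt's first passage formula [P.S.],

$$r^{-\alpha_i}\phi(y)g_r(y)=\mathbf E\big(\phi(Y_1)\,q_{r-\tau}(Y_\tau,y);\ \tau<\min(r,\tau_F)\big)$$

at every regular point $y$ of $L$, hence $\mu$-almost everywhere. We integrate against $\phi(y)\mu(dy)\,dr$ and obtain

$$I(t):=\int_1^t\!\int r^{-\alpha_i}\phi^2g_r\,d\mu\,dr=\mathbf E\big(\phi(Y_1)\,Q_{t-\tau}(Y_\tau);\ \tau<\min(t,\tau_F)\big), \tag{7}$$

where $Q_s(x)=\int_0^s\int q_r(x,y)\phi(y)\mu(dy)\,dr$.

Since $\phi$ is harmonic off $F$, we have $|\nabla\phi|\le C\ell^{\alpha_i}/\xi$ on $L^{\xi/2}$. So by Lemma B(b), replacing $\mu$ by $(\pi/n)\theta\mathcal H|_W$ in $I(t)$ causes a negligible error. By scaling, $\int_W\theta\, r^{-\alpha_i}\phi^2g_r\,d\mathcal H=\kappa_i/(2\pi r)$. Hence, up to a negligible term,

$$I(t)=\frac{\kappa_i\log t}{2n},\qquad 1\le t\le e^5. \tag{8}$$

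We next estimate $Q_s(x)$ for $x\in L\cap\Gamma_i$ outside the polar set of Lemma B(c). Let $s_0=\xi^6$. For $r\le s_0$ and $y\in L$, the difference $g_r(x-y)-q_r(x,y)$ is negligible by Lemma B(a). If $|x-y|>\xi^2$, then $g_r(x-y)$ is itself negligible. If $|x-y|\le\xi^2$, then $\phi(y)-\phi(x)$ is negligible. Thus $Q_{s_0}(x)-\phi(x)\mathcal G_{s_0}\mu(x)$ is negligible. By (5), the times $r\in[s_0,e^5]$ contribute $\tilde O(1/n)$.

Lemma B(c) now shows that $Q_s(x)\le\phi(x)+\tilde O(1/n)$ for all $s\le e^5$. It also shows that $Q_s(x)\ge\phi(x)-\tilde O(1/n)$ if $s\ge s_0$ and $x\in O$. Inserting these bounds in (7), and using (3) and (6), we get

$$I(b)-\tilde O(1/n^2)\le J\le I(b+s_0)+\tilde O(1/n^2).$$

We conclude by (8). QED

We now multiply these operators. Take $\sigma=1$. For $m$ large and $h\in L^2(\gamma)$, define $h_m=h$ and $h_{n+1}=e^\alpha U_nh_n$ for $n\ge m$.

**Lemma 5.** *For $m\ge m_0$ and $i\in\mathcal M$ there is a linear form $\Lambda_i^m$ such that*

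$$n^{\kappa_i}h_n\mathbf 1_{\Gamma_i}\to\Lambda_i^m(h)\,\phi_i,\qquad \sup_{n\ge m}\|n^{\kappa_i}h_n\mathbf 1_{\Gamma_i}\|\le Cm^{\kappa_i+1}\|h\|.$$

*The restriction of $h_n$ to the complement of these chambers has negligible norm. Moreover:*

*(a) As $m\to\infty$, $m^{-\kappa_j}\Lambda_i^m(\phi_j)\to\delta_{ij}$ for $i,j\in\mathcal M$.*

*(b) If $\Lambda_i^m(h)=0$ for all $i\in\mathcal M$, then $\|h_n\|$ is negligible.*

**Proof.** Since $\|e^\alpha V_n\|\le1$ and $\|U_n-V_n\|$ is summable, $\|h_n\|\le C\|h\|$. Therefore

$$\|h_{n+1}-e^\alpha V_nh_n\|\le\nu_n\|h\|,$$

where $\nu_n$ denotes a negligible sequence independent of $m$ and $h$. The operator $e^\alpha V_n$ vanishes on $L^2(F)$, and on a chamber with $\alpha_i>\alpha$ its norm is at most $e^{\alpha-\alpha_i}<1$. The corresponding parts of $h_n$ are thus negligible.

Fix $i\in\mathcal M$ and write

$$n^{\kappa_i}h_n\mathbf 1_{\Gamma_i}=c_n\phi_i+n^{-1/5}w_n,\qquad w_n\perp\phi_i,\qquad A_n=\max(|c_n|,\|w_n\|).$$

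We use Lemma 4, the spectral gap of $U$ on $\Gamma_i$, and $(1+1/n)^{\kappa_i}(1-\kappa_i/n)=1+O(n^{-2})$. They give, for some $\rho<1$ and all large $n$,

$$|c_{n+1}-c_n|\le n^{-7/6}A_n+\nu_n\|h\|,\qquad \|w_{n+1}\|\le\rho\|w_n\|+n^{-1/25}|c_n|+\nu_n\|h\|. \tag{9}$$

Hence $A_{n+1}\le(1+n^{-7/6})A_n+\nu_n\|h\|$, and

$$\sup_{n\ge m} A_n\le C\Big(A_m+\|h\|\sum_{n\ge m}\nu_n\Big).$$

This gives the uniform bound. By (9), $c_n$ converges, and we call its limit $\Lambda_i^m(h)$.

If $h=\phi_i$, then $A_m=c_m=m^{\kappa_i}$, and the limit is $m^{\kappa_i}(1+O(m^{-1/6}))$. If $h=\phi_j$ with $j\ne i$, then $A_m=0$, and the limit is negligible in $m$. This proves (a).

For (b), suppose $A_n=O(n^{-q})$ with $q\ge0$. Since $c_n\to0$, summing the first inequality of (9) from $n$ to infinity gives $c_n=O(n^{-q-1/6})$. The second inequality gives the same bound for $\|w_n\|$. We iterate, starting from $q=0$. QED

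**Proof of Theorem 1.** Let $f_s^x$ be the density with respect to $\gamma$ of $e^{-s}X_{e^{2s}}$ on the event $\{T>e^{2s}\}$, that is,

$$f_s^x(y)=e^{ds}p_{e^{2s}}(x,e^sy)/g_1(y).$$

Comparison with the free kernel gives $f_s^x(y)\le\exp(e^{-s}x\cdot y)$. By the Markov property and scaling, $f_{n+\sigma}^x=U_nf_n^x$.

Define $u_i(x)=\Lambda_i^m(e^{\alpha m}f_m^x)$, which does not depend on $m\ge m_0$. We apply Lemma 5 up to an integer $n$, and then Lemma 4 for a last step of length $\sigma\in[1,2]$. This shows that, as $s\to\infty$ through real values,

$$e^{\alpha s}s^{\kappa_i}f_s^x\mathbf 1_{\Gamma_i}\to u_i(x)\phi_i\quad(i\in\mathcal M),\qquad e^{\alpha s}s^\kappa f_s^x\to\sum_{i\in\mathcal I}u_i(x)\phi_i\quad\text{in }L^2(\gamma). \tag{10}$$

Taking the scalar product with $\phi_i$ proves (2).

For all $t\ge1$, the expression under the limit in (2) is at most $C(2+|x|)^\alpha\log^{\kappa_i+1}(3+|x|)$. To see this, take the least $m\ge m_0$ with $e^m\ge|x|$, so that $\|f_m^x\|\le C$. For $\log\sqrt t\ge m+1$, use the uniform bound of Lemma 5. For smaller $t$, use $\mathbf E_x\phi_i(X_t)\le Ce^{\alpha m}$.

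We may therefore combine dominated convergence with the Markov property. Setting $u_i=0$ on $K$, we obtain

$$\mathbf E_x\big(u_i(X_t);T>t\big)=u_i(x),\qquad \Lambda_i^m(h)=e^{-\alpha m}\int u_i(e^my)h(y)\,d\gamma(y). \tag{11}$$

The first identity shows that $u_i$ is harmonic. It also gives $u_i(x)\le C\,\mathbf P_x(T>1)^{1/2}$ on bounded sets, so $u_i\in\mathcal P_\Omega$. The second identity and Lemma 5(a) show that if $u=\sum_{\mathcal M}a_iu_i$, then

$$a_j=\lim_{m\to\infty}m^{-\kappa_j}e^{-\alpha m}\int u(e^my)\phi_j(y)\,d\gamma(y).$$

Thus the $u_i$ are independent, and $u\ge0$ forces $a_j\ge0$ for all $j$. Each $u_i$ is positive because $\Omega$ is connected.

Now let $u\in\mathcal P_\Omega$. The exit point from $\Omega$ is almost surely regular, so optional stopping gives $u(x)=\langle f_n^x,u(e^n\cdot)\rangle$. Also $\|u(e^n\cdot)\|\le Ce^{\alpha n}n^C$. Suppose a finite sum $\sum_k\lambda_ku_i(x_k)$ vanishes for every $i\in\mathcal M$. By Lemma 5(b), $e^{\alpha n}\|\sum_k\lambda_kf_n^{x_k}\|$ is negligible, and hence $\sum_k\lambda_ku(x_k)=0$. By linear algebra, $u$ is a linear combination of the $u_i$.

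Finally, with $s=\log\sqrt t$, the semigroup property gives

$$p_{2t}(x,y)=t^{-d/2}\int f_s^xf_s^y\,g_1\,d\gamma .$$

By homogeneity, $\int\phi_i\phi_j\,g_1\,d\gamma=\delta_{ij}(2\pi)^{-d/2}2^{-d/2-\alpha}$. Since $g_1$ is bounded, the asymptotic formula follows from (10). QED

## III. Asymptotics of the survival probability.

**Proof of Theorem 2.** Suppose there is a chamber. The convergence (10) holds also in $L^1(\gamma)$. This gives both the asymptotics of $\mathbf P_x(T>t)=\int f^x_{\log\sqrt t}\,d\gamma$ and the convergence in total variation.

On the time interval $[0,r]$, the process conditioned on $T>t$ has density

$$\mathbf 1_{T>r}\,\mathbf P_{X_r}(T>t-r)/\mathbf P_x(T>t).$$

This tends to $\mathbf 1_{T>r}\,v(X_r)/v(x)$, which has mean one by (11). Scheffé's lemma gives the convergence to the Doob transform.

If there is no chamber, then $K_0=\mathbf R^d$. By (13) in the appendix, there is $c\in(0,1)$ such that, for large $R$, every point of $B(0,2R)$ is within $R^{1-c}$ of $K$. By Step 1 of the proof of Lemma A, a path starting in $B(0,R)$ is then killed within time $CR^{2-2c}$ with probability bounded below. Hence

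$$\mathbf P_x(T>t)\le Ce^{-t/(CR^{2-2c})}+Ce^{-R^2/(Ct)}.$$

Take $R=t^{1/(2-c)}$. For the heat kernel, use $p_{t+1}(x,y)\le\mathbf P_x(T>t)$. QED

**Proof of Corollary 3.** Let $\chi$ be a continuous probability density, radial about $\omega$, supported in a closed ball disjoint from $K_0$. For large $R$, the mean value property gives

$$R^{d-2}G_\Omega(x,R\omega)=\int_0^\infty\mathbf E_x\big(\chi(X_{R^2r}/R);T>R^2r\big)\,dr .$$

Multiply the integrand by $R^\alpha(\log R)^\kappa$. By (10) it then converges to $\sum_{\mathcal I}u_i(x)\int r^{-\alpha}\phi_i\,g_r\,\chi\,dy$.

For $r\ge1$ it is at most $Cr^{-(d+\alpha)/2}$, by the Markov property at time $R^2r/2$ and Theorem 2. For $1/R\le r\le1$ it is at most $Cr^{-\alpha/2}e^{-c/r}$, by (10) and the Cauchy–Schwarz inequality. The range $r<1/R$ contributes $O(e^{-cR})$. So we may pass to the limit under the integral.

The function $\int_0^\infty r^{-\alpha}\phi_i\,g_r\,dr$ is a multiple of the Kelvin transform of $\phi_i$. It is harmonic off $K_0$, so its average against $\chi$ is its value at $\omega$. QED

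## Appendix: walls and wires.

We use the following properties of tame sets. See [D.M.] for (T1) and (T2), and [Y.C.] for (T3).

**(T1)** Sets defined from tame sets by first order formulas are tame and have finitely many components. Tame families of nonempty sets have tame selections. For nonempty $S$, $\dim(\bar S\setminus S)<\dim S$. Outside a closed tame set of smaller dimension, a tame set is a $C^3$ manifold and a given tame function on it is $C^3$. A tame family of sets is tamely topologically trivial, compatibly with finitely many given subfamilies, over each piece of a finite tame partition of the parameter space.

**(T2)** If $h(z,\epsilon)$ is a tame real function, then for each $z$ either $h(z,\epsilon)=0$ for all small $\epsilon$, or $h(z,\epsilon)\sim c(z)\epsilon^{\beta(z)}$ with $c(z)\ne0$. The functions $c$ and $\beta$ are tame, and $\beta$ takes finitely many values.

**(T3)** For a tame family of sets $S$ of dimension at most $m$, there is $C$ such that each $S\cap B(x,R)$ is covered by $C(R/r)^m$ balls of any radius $r\le R$.

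Let $\rho$ be a positive tame function on a tame set $S$ of dimension at most $m$. Then there are a number $N$ and a closed tame set $Z\subset\bar S$ of dimension less than $m$ such that, for $\delta\le1/2$,

$$\rho(z)\ge\delta^N\quad\text{whenever } z\in S,\ |z|\le1/\delta,\ \operatorname{dist}(z,Z)\ge\delta. \tag{12}$$

Indeed, let $Z$ contain $\bar S\setminus S$ and the discontinuities of $\rho$. The set in (12) is then compact, and (T2) applies to the minimum of $\rho$ on it.

For each $y$, the bounded function $\operatorname{dist}(y,K_\epsilon)$ converges as $\epsilon\to0$, by (T2). The convergence is locally uniform because these functions are Lipschitz in $y$. This defines $K_0$. Applying (T2) to the error on the unit ball, and rescaling, we find $c\in(0,1/2)$ with

$$|\operatorname{dist}(y,K_\epsilon)-\operatorname{dist}(y,K_0)|\le CR\,(\epsilon/R)^{2c}\qquad(|y|\le R,\ \epsilon\le R). \tag{13}$$

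For $\epsilon=e^{-n}$, $R=5\ell$ and $n$ large, the right side is at most $\epsilon^c$.

**Proof of Lemma A.** *Step 1: a hitting estimate.* A *half disc* will mean half of a flat $(d-1)$-dimensional ball. Let $S$ be $F$ or one of the sets $K_\epsilon$, $0<\epsilon\le1$. We claim that there are $\lambda,c_0>0$ with the following property. If a half disc $H$ of center $y$ and radius $\rho$ lies in $S^{2\lambda\rho}$, then Brownian motion started in $\bar B(y,3\rho)$ hits $S$ before leaving $B(y,6\rho)$ with probability at least $c_0$.

Let $A$ be the orthogonal projection of $S\cap\bar B(y,2\rho)$ on the hyperplane of $H$. Each point of $H\setminus A$ is within $2\lambda\rho$ of the relative boundary of $A$. These boundaries form a tame family of dimension at most $d-2$. By (T3), the area of $H\setminus A$ is at most $C\lambda\rho^{d-1}$. So for small $\lambda$, the area of $A$ is at least half that of $H$.

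Lift the area measure of $A$ to $S\cap\bar B(y,2\rho)$. The lifted measure gives mass at most $Cr^{d-1}$ to balls of radius $r$. Its Green potential in $B(y,6\rho)$ is therefore at most $C\rho$ everywhere, and it is at least $\rho/C$ on $\bar B(y,3\rho)$. The claim follows from the maximum principle.

*Step 2: good points.* Call $y\in F$ *good* if, for some $\rho_0(y)>0$ and all $\rho\le\rho_0(y)$, the set $F^{\lambda\rho}$ contains a half disc of center $y$ and radius $\rho$. The set $F'$ of the remaining points is tame, and $\rho_0$ can be chosen tame. We show that $\dim F'\le d-3$.

Otherwise, in suitable tame $C^1$ local coordinates, $F'$ contains $V\times\{0\}\subset\mathbf R^{d-2}\times\mathbf R^2$ with $V$ open. Since $F$ has local dimension at least $d-1$, the set $V\times\{0\}$ lies in the closure of $F\setminus(V\times\{0\})$. After shrinking $V$, triviality shows that $0$ is not isolated in any fiber $F_z$, $z\in V$.

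Select tamely $w(z,r)\in F_z$ with $|w(z,r)|=r$ for small $r$. By (T2), $w(z,r)/r$ tends to a unit vector $e(z)$. By (T1) and (T2), on a smaller $V$ the map $e$ is continuous and the convergence is uniform. Then the limit of $(F-(z,0))/\rho$ as $\rho\to0$ contains the half hyperplane $\mathbf R^{d-2}\times\mathbf R_+e(z)$. Containing a half hyperplane is preserved by $C^1$ changes of coordinates. So $(z,0)$ is good, a contradiction.

*Step 3: conclusion.* Put $Z_d=F$. For $j=d,d-1,d-2$, apply (12) to $\rho_0$ on $Z_j\setminus F'$. This gives a closed tame set $Z_{j-1}\subset F$ of dimension at most $j-1$, which we enlarge to contain $\overline{F'}$. We use the same $N\ge1$ each time. Put $\delta_d=\eta$ and $\delta_{j-1}=\delta_j^{1/(2N)}$.

Let $\tau=\tau_{F^\eta}$, suppose $\tau\le b$, and let $x=Y_\tau$. By (3) we may assume $|x|\le\ell$ and $\operatorname{dist}(x,Z_{d-3})>\delta_{d-3}$. Take the least $j$ with $\operatorname{dist}(x,Z_j)\le\delta_j$, and a nearest point $y\in Z_j$. Then $\operatorname{dist}(y,Z_{j-1})\ge\delta_{j-1}/2$. So $y$ is good and $\rho_0(y)\ge2^{-N}\delta_j^{1/2}$.

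By (13), Step 1 applies to both $F$ and $K_\epsilon$ at all the scales $2^k\delta_j$, $k\ge0$, up to $2^{-N}\delta_j^{1/2}$. There are at least $\ell^2/C$ such scales. Hence, outside a negligible event, the path hits both sets before leaving $B(y,6\delta_j^{1/2})$. By Markov's inequality for the exit time, we may also assume that it leaves this ball before time $\tau+\delta$, where $\delta=\delta_{d-2}^{1/2}$.

There remains the event $b-\delta<\tau\le b$. On it $Y_\tau$ is at distance $\eta$ from $\partial F$. So, outside a negligible event, $Y_b$ is within $\eta+\delta^{1/3}$ of $\partial F$. This is negligible by (3). QED

**Proof of Lemma B.** *Step 1: the slices.* Choose a closed tame set $Z\supset\bar W\setminus W$ of dimension at most $d-3$ such that $M=W\setminus Z$ is a $C^3$ manifold of dimension $d-2$, possibly empty. We will enlarge $Z$ finitely many times.

For $z\in M$, choose a tame radius $r(z)\in(0,1]$ for the normal disc $D_z$, so small that the following holds in $B(z,2r(z))$:

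- The set $K_0$ is a graph over $T_zM$, contained in $W$, with second derivatives at most $1/r(z)$.
- The nearest point map $\operatorname{pr}$ onto $K_0$ is well defined, is $2$-Lipschitz, and sends $D_z$ to $z$.

The slice $K_\epsilon\cap D_z$ shrinks to $z$ as $\epsilon\to0$, or is empty. By triviality we may assume that, over each component of $M$ and for small $\epsilon$, the components of the slice form finitely many tame families $S_j(z)=S_j(z,\epsilon)$. We ignore the families reduced to points. For fixed $\epsilon$ they sweep a tame set of dimension at most $d-2$, which is polar. For the other families, (T2) allows us to assume

$$\Delta_{jk}(z):=\operatorname{diam}\big(S_j(z)\cup S_k(z)\big)\sim c_{jk}(z)\,\epsilon^{\beta_{jk}},$$

with $\beta_{jk}>0$ constant on the component of $M$.

Select tamely $a_j(z)=a_j(z,\epsilon)\in S_j(z)$. After enlarging $Z$, it is $C^1$ for small $\epsilon$, and the $z$-derivative of $a_j(z)-z$ tends to zero as $\epsilon\to0$. Indeed, otherwise (T1) and (T2) would give an open set on which, for all small $\epsilon$, some partial derivative of a coordinate has constant sign and stays away from zero. This contradicts $a_j(z)\to z$. By (T2), and decreasing $c$ if necessary, the derivative is at most $\epsilon^c$ for small $\epsilon$.

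Let $W_n=\{z\in M:|z|\le3\ell,\ \operatorname{dist}(z,Z)\ge\eta\}$. Apply (12) to $r(z)$, to $c_{jk}^{\pm1}$, and to the thresholds implicit in the words "small $\epsilon$". For $\epsilon=e^{-n}$ and $n$ large, all the preceding statements then hold on $M\cap W_n^{\eta/2}$, with

$$r(z)\ge\eta^{N_0},\qquad \eta^{N_0}\epsilon^{\beta_{jk}}\le\Delta_{jk}(z)\le\eta^{-N_0}\epsilon^{\beta_{jk}} \tag{14}$$

for some $N_0$. Set $\xi=\eta^{N_0+2}$ and $L=\bigcup_{z\in W_n}K_\epsilon\cap D_z$. This set is compact, and (a) follows from (13) and (14).

*Step 2: the measure.* Fix a component of $M$. The triangle inequality gives $\beta_{jl}\ge\min(\beta_{jk},\beta_{kl})$. Say that $j$ *absorbs* $l$ if $\beta_{jl}=\beta_{jj}$. Go through the indices in order of increasing $\beta_{jj}$, and keep an index unless it is absorbed by one already kept.

For distinct kept indices we have $\beta_{jk}<\min(\beta_{jj},\beta_{kk})$, so their matrix is strictly ultrametric. By the theorem of Martínez, Michon and San Martín [M.M.SM.], such a matrix is invertible and its inverse has positive row sums. We thus get numbers $m_k>0$, for $k$ kept, such that

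$$\sum_k\beta_{lk}\,m_k=1 \tag{15}$$

for every kept $l$. If $l$ is absorbed by a kept $j$, the ultrametric inequality gives $\beta_{lk}=\beta_{jk}$ for all kept $k$. So (15) holds for every $l$.

For $k$ kept and $u\in[0,1]$, select a point of the connected set $S_k(z)$ at distance $u\Delta_{kk}/2$ from $a_k(z)$. The image $\nu_{k,z}$ of Lebesgue measure on $[0,1]$ satisfies

$$\nu_{k,z}(B(x,r))\le4r/\Delta_{kk}(z). \tag{16}$$

Let $x\in S_l(z)$, and let $j$ be a kept index absorbing $l$ (take $j=l$ if $l$ is kept). If $k=j$, then $\beta_{lk}=\beta_{kk}$. If $k\ne j$, then $\beta_{lk}=\beta_{jk}<\beta_{kk}$ and

$$\operatorname{dist}(x,S_k(z))\ge\Delta_{jk}-\Delta_{jl}-\Delta_{kk}\ge\tfrac12\Delta_{jk}(z). \tag{17}$$

For fixed $z$, (16) and (17) show that the logarithmic potential of $\nu_{k,z}$ at $x$ is $\beta_{lk}\log(1/\epsilon)+O(1)$. By (15), the potential of $\sum m_k\nu_{k,z}$ is $\log(1/\epsilon)+O(1)$ on the slice, apart from its isolated points. Integrating against the equilibrium measure of the slice shows that $\theta(z)$ exists and equals $\sum m_k$.

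Let $\mu_k=\int\nu_{k,z}\,d\mathcal H(z)$, the integral being over the part of $W_n$ in our component. Let $\mu$ be the sum, over all components, of $(\pi/n)\sum_km_k\mu_k$. The map $\operatorname{pr}$ sends $\mu$ to $(\pi/n)\theta\mathcal H|_{W_n}$, and it moves the points of $L$ by at most $\epsilon^c$. The set $\operatorname{pr}(L\cap B(x,r))$ has diameter at most $4r$, so (T3) gives $\mu_k(B(x,r))\le Cr^{d-2}$. By (T3) again, $\mathcal H(W\cap B(0,\ell)\cap Z^\eta)\le C\ell^d\eta$. This proves (b).

*Step 3: the potential.* Let $\omega_{d-2}$ be the volume of the unit ball of $\mathbf R^{d-2}$, so that $|S^{d-1}|=2\pi\omega_{d-2}$. By the divergence theorem, the radial derivative of $\int_0^sg_u\,du$ at radius $r$ is $-\mathbf P(|Y_s|>r)/(\pi\omega_{d-2}r^{d-1})$. Hence

$$\mathcal G_s\mu_k(x)=\frac1\pi\int_0^\infty\psi(r)\,\mathbf P(|Y_s|>r)\,\frac{dr}r,\qquad \psi(r)=\frac{\mu_k(B(x,r))}{\omega_{d-2}\,r^{d-2}}\le C. \tag{18}$$

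Let $x\in S_l(z)$ with $z\in W_n$, and put $r_0=\epsilon^{\beta_{lk}}$. For $r\le\xi$, the ball $B(x,r)$ meets only slices with $|z'-z|\le2r$. Such a point $z'$ is joined to $z$ in $M$ by an arc of length at most $2|z'-z|$. So for $y\in S_k(z')$, the bound on the derivative of $a_k$ and (14) give

$$\big|\,|x-y|-|z-z'|\,\big|\le2\epsilon^c|z-z'|+2\eta^{-N_0}r_0 .$$

For $r_0/\xi\le r\le\xi$, the right side is $O(\eta r)$. Since $M$ is nearly flat at this scale, $\psi(r)\le1+O(\eta)$. If $x\in O$, then $M\cap B(z,2\xi)\subset W_n$, and so $\psi(r)=1+O(\eta)$.

For $r\le\xi r_0$ we have $\psi(r)\le Cr/(\xi r_0)$. If $k=j$, this follows from (14) and (16). If $k\ne j$, then $\psi(r)=0$. Indeed, the sets $S_k(z')$ with $|z'-z|\le2r$ lie within $3r+\Delta_{kk}(z')\le4\xi r_0$ of $a_k(z)$, whereas $|x-a_k(z)|\ge\frac12\eta^{N_0}r_0$ by (17).

Now let $\xi^6\le s\le1$. In (18), the ranges $r\le r_0/\xi$ and $r\ge\xi$ contribute $O(\ell^2)$. In the remaining range, replacing $\mathbf P(|Y_s|>r)$ by $1$ costs $O(\ell^2)$. Therefore

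$$\mathcal G_s\mu_k(x)\le\frac{\beta_{lk}\,n}\pi+O(\ell^2),$$

and the two sides agree up to $O(\ell^2)$ when $x\in O$. The measures attached to the other components of $M$ do not charge $B(x,\xi)$, so each contributes $O(\ell^2)$. Multiplying by $\pi m_k/n$ and summing, we obtain (c) from (15). The upper bound holds $\mu$-almost everywhere, so $\mu$ has finite energy and charges no polar set. QED
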